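# On the Additive Error of Integral Routing in Undirected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the additive loss incurred when a multicommodity flow in an undirected graph is replaced by one path per terminal pair. On an instance of size $n$, randomized rounding turns a fractional routing of congestion $c$ into an integral routing of congestion $c+O(\sqrt{c\log n}+\log n)$. For several classes of undirected instances the loss is a constant, however large $c$ is. For general undirected graphs, the best lower bound known to us is $\Omega(\log\log n/\log\log\log n)$, due to Andrews et al. [Combinatorica 2010].

We show that the exponent $1/2$ of randomized rounding is optimal in undirected graphs. For every $\varepsilon>0$, there are instances of size polynomial in $c$ that have a half-integral routing of congestion at most $c$ and no integral routing of congestion at most $c+c^{1/2-\varepsilon}$. Unless $\mathsf{NP}=\mathsf{ZPP}$, the same additive error is unavoidable for polynomial-time algorithms, even relative to the best integral routing. In particular, the additive integrality gap and the additive hardness are both $n^{\Omega(1)}$.

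## 1 Introduction

This paper concerns Congestion Minimization in undirected graphs. An instance consists of a graph $G$ and a list $\mathcal M$ of pairs of vertices. An *integral routing* joins each pair by a path, and its *congestion* is the largest number of paths that use one edge. We write $\mathrm{OPT}$ for the smallest congestion of an integral routing. In the multicommodity flow relaxation, each pair may spread its unit of flow over many paths.

The standard way to pass from the relaxation to paths is the randomized rounding of Raghavan and Thompson [17]. From a fractional routing of congestion $c$, it produces an integral routing of congestion

$$c+O\big(\sqrt{c\log n}+\log n\big). \tag{1}$$

The error in (1) grows with the load, and in many settings this growth can be avoided. Dinitz, Garg, and Goemans [12] proved that a single-source flow can be made unsplittable with additive error at most the largest demand $d_{\max}$. An error of $O(d_{\max})$ is also achievable for arbitrary pairs on a ring [18] or in an outerplanar graph [3, 5]. The same holds for fully planar instances [4], and for the stellar-planar instances recently introduced by Poremba and Shepherd [16]. For unit demands, all of these errors are constants.

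A constant error is impossible in general undirected graphs. Building on work of Andrews and Zhang [7], Andrews et al. [6] proved a lower bound of $\Omega(\log\log n/\log\log\log n)$ for Congestion Minimization. Their instances have small load, and replicating the pairs does not amplify the bound, because it lets an integral routing imitate a fractional one. Stronger lower bounds are known for directed graphs [11], where the orientation restricts the paths available to a pair. In an undirected graph, every unit of excess capacity can instead be spent on detours. These results leave the following question open.

**Question 1.** *Can every fractional routing in an undirected graph be rounded with additive error polylogarithmic in $n$? If not, can the term $\sqrt c$ in (1) at least be replaced by a smaller power of $c$?*

We answer both parts in the negative.

**Theorem 1.1.** *For every $\varepsilon\in(0,1/2)$ there is a constant $C$ such that the following holds for every sufficiently large integer $c$. There is an undirected instance of size at most $c^C$ that has a half-integral routing of congestion at most $c$, while*
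$$\mathrm{OPT}>c+c^{1/2-\varepsilon}.$$

On these instances $\log n=O(\log c)$, so the bound matches (1) up to the $\varepsilon$ in the exponent. Fixing any $\varepsilon$ gives an additive integrality gap of $n^{\Omega(1)}$. Our second result shows that abandoning the flow relaxation does not help.

**Theorem 1.2.** *For every $\varepsilon\in(0,1/2)$ there are constants $\delta>0$ and $c_0$ with the following property. Let $c=c(n)$ be an integer function, computable in time polynomial in $n$, with $c_0\le c(n)\le n^\delta$ for large $n$. Unless $\mathsf{NP}=\mathsf{ZPP}$, no polynomial-time algorithm distinguishes undirected instances of size $n$ with $\mathrm{OPT}\le c$ from those with $\mathrm{OPT}>c+c^{1/2-\varepsilon}$.*

Both theorems concern additive error. They do not improve the known lower bounds on the approximation *ratio*.

As in [6, 7], we give each pair a few canonical paths and control all other paths through their total length. If every edge is allowed $D$ extra units of load, then the paths can afford $D$ extra steps per edge of the graph. In our instances this is enough for every pair to take many detours, so we cannot force the paths to be canonical. Instead, we limit what a detour achieves: each extra step lets a path avoid only $O(c^{1/h})$ edges of a canonical path, where $h$ is a large constant. On the other hand, every choice of canonical paths has an imbalance of $\Omega(\sqrt c)$ on the average edge. Together these facts give $D=\Omega(c^{1/2-1/h})$.

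The graphs in which detours are this ineffective are a variant of the spanner lower bound graphs of Abboud, Bodwin, and Pettie [2], which build on [1] and are related to Hesse's construction [14]. We need exact control of how their paths overlap, so we give the construction in full. To bound the imbalance, we combine a trace estimate in the style of Chazelle and Lvov [10] with restricted invertibility [19] and a counting argument. Trace estimates were applied to shortest-path systems in [8]. The idea of composing a constant-gap instance with a matrix of high discrepancy is due to Charikar, Newman, and Nikolov [9].

**Paper organization.** Section 2 fixes the notation. Section 3 constructs the path systems, and Section 4 selects a subfamily of paths with large discrepancy. Section 5 turns these ingredients into a gap amplification theorem and deduces Theorem 1.1. Section 6 proves Theorem 1.2.

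## 2 Preliminaries

**Problem definitions.** We allow parallel edges and repeated pairs. Subdividing every edge removes the parallel edges and does not affect congestion. The *size* of an instance $(G,\mathcal M)$ is $|V(G)|+|E(G)|+|\mathcal M|$.

A *fractional routing* assigns to each pair nonnegative weights, summing to one, on the paths that join it. The *load* of an edge is the total weight of the paths through it, and the congestion is the maximum load. A routing is *half-integral* if all weights are multiples of $1/2$. We write $z_+=\max(z,0)$.

**Layered graphs.** A *layered graph of depth $L$* is an undirected graph with a vertex partition $V_0,\dots,V_L$ such that every edge joins consecutive layers. A step of a walk is *forward* if it increases the layer, and *backward* otherwise. We write $\mathrm{back}(W)$ for the number of backward steps of $W$. A walk from $V_i$ to $V_j$ has length

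$$|W|=j-i+2\,\mathrm{back}(W). \tag{2}$$

A *forward path* is a path with at least one edge and no backward step.

**Restricted invertibility.** We use the following form of the Bourgain–Tzafriri theorem, due to Spielman and Srivastava. Here $\|B\|$ is the operator norm and $\|B\|_F$ is the Frobenius norm.

**Proposition 2.1** (Theorem 2 in [19], for the standard basis and parameter $1/2$)**.** *Given a nonzero $N\times N$ matrix $B$, one can find in deterministic polynomial time a set $I$ of at least $\lfloor\|B\|_F^2/(4\|B\|^2)\rfloor$ columns such that*
$$\|By\|_2^2\ge\frac{\|B\|_F^2}{4N}\,\|y\|_2^2$$
*for every vector $y$ supported on $I$.*

## 3 Stable Path Systems

The following definition limits what a detour can accomplish.

**Definition 3.1** (Stable system)**.** A *system* is a simple layered graph of depth at least $2$, together with a family of forward paths from the first layer to the last, called *lines*. It is *$\sigma$-stable* if, for every line $P$, every walk $W$ from the start of $P$ to its end contains all but at most $\sigma\cdot\mathrm{back}(W)$ edges of $P$.

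In particular, distinct lines of a stable system have distinct pairs of endpoints. The goal of this section is the following theorem.

**Theorem 3.2.** *Fix an integer $h\ge1$. For an integer $q\ge2$, let $k=2q^h$. In time $k^{O_h(1)}$ one can construct a $3q$-stable system of depth $3^hk$, with no isolated vertices and with a set of marked edges, such that:*

- *(a) every edge, and every vertex of the first or last layer, lies on at least $k$ lines;*
- *(b) every marked edge lies on exactly $k$ lines;*
- *(c) two distinct lines share at most one marked edge;*
- *(d) every line contains exactly $k$ marked edges.*

### 3.1 The product

Let $S$ be a system of depth $L$, and let $\Gamma$ be a layered multigraph of depth $d$. Let $p$ be the larger of the sizes of the first and last layers of $S$. Identify the vertices in each of these two layers with distinct integers in $\{1,\dots,p\}$. Put $M=dp^2$ and $\Lambda=\mathbb Z_M^4$. For a first-layer vertex $a$ and a last-layer vertex $b$, define
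$$\varphi(a)=(a,a^2,0,0),\qquad \psi(b)=(0,0,b,b^2).$$
For a line $P$ from $a$ to $b$, put $\tau(P)=\varphi(a)+\psi(b)$.

The graph $\Gamma\circ S$ has a vertex $(v,x)$, called a *hub*, for every $v\in V(\Gamma)$ and $x\in\Lambda$. For every edge $e=uv$ of $\Gamma$, with $u$ in the earlier layer, and every $x\in\Lambda$, it has a *block* $(e,x)$. The block consists of a new copy of $S$ and the following paths, called *links*:

- for each first-layer vertex $a$, a link from the hub $(u,x-\varphi(a))$ to the copy of $a$;
- for each last-layer vertex $b$, a link from the copy of $b$ to the hub $(v,x+\psi(b))$.

Every link has length $L$ and its own internal vertices. Thus $\Gamma\circ S$ is a simple layered graph of depth $3dL$, and the blocks partition its edges.

A line $P$ from $a$ to $b$ has a *track* in each block. It consists of the link to $a$, the copy of $P$, and the link from $b$. The track has length $3L$ and adds $\tau(P)$ to the second coordinate of the hub.

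Let $F$ be a forward path of $\Gamma$ from $s$ in layer $i$ to $t$ in layer $j$. For $x\in\Lambda$, the *lift* $F[x,P]$ is obtained by replacing the edge $e$ of $F$ that leaves layer $r$ with the track of $P$ in the block

$$\big(e,\ x+r\tau(P)+\varphi(a)\big), \tag{3}$$

for each $r=i,\dots,j-1$. The lift is a forward path from $(s,x+i\tau(P))$ to $(t,x+j\tau(P))$. For fixed $e$ and $P$, formula (3) is a bijection between the elements $x\in\Lambda$ and the blocks of $e$.

**Lemma 3.3.** *Suppose that $S$ is $\sigma$-stable with $\sigma\ge3d$. Let $s$ and $t$ lie in layers $i<j$ of $\Gamma$ and be joined by a forward path. Let $P$ be a line of $S$, let $x\in\Lambda$, and let $W$ be a walk in $\Gamma\circ S$ from $(s,x+i\tau(P))$ to $(t,x+j\tau(P))$. Then $\Gamma$ has a forward $s$–$t$ path $F$ such that $W$ contains all but at most $\sigma\cdot\mathrm{back}(W)$ edges of $F[x,P]$.*

*Proof.* Erasing closed subwalks adds neither edges nor backward steps, so we may assume that $W$ is a path. If $\mathrm{back}(W)\ge L$, then any $F$ works, because a lift has at most $3dL\le\sigma L$ edges.

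Suppose that $\mathrm{back}(W)<L$. A path between hubs that uses an edge of a link traverses the whole link. Hence $W$ traverses links only in the forward direction. It therefore passes through exactly $g=j-i$ blocks, and the corresponding edges of $\Gamma$ form a forward $s$–$t$ path $F$.

Let $W$ enter the copy of $S$ in its $r$-th block at $a_r$ and leave it at $b_r$. Let $a$ and $b$ be the endpoints of $P$. Comparing the end hubs of $W$ gives
$$\sum_{r=1}^g\big(a_r,a_r^2,b_r,b_r^2\big)\equiv g\,(a,a^2,b,b^2)\pmod M.$$
All coordinates on both sides lie in $\{1,\dots,M\}$, so equality holds over the integers. Consequently,
$$\sum_{r=1}^g(a_r-a)^2=ga^2-2a\cdot ga+ga^2=0.$$
Thus $a_r=a$ for all $r$, and likewise $b_r=b$.

It follows that $W$ uses the same links and blocks as $F[x,P]$. In each of these blocks it joins the endpoints of $P$ inside the copy of $S$. Applying the stability of $S$ in each copy and summing proves the lemma. ∎

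### 3.2 Proof of Theorem 3.2

We construct systems $S_0,\dots,S_h$ by induction. The system $S_i$ is $3q$-stable, has depth $2(3q)^i$, satisfies (a)–(c), and has $2q^i$ marked edges on every line. Then $S_h$ is the required system.

**Base case.** Let $S_0$ be a star with its center in layer $1$ and with $k$ leaves in each of layers $0$ and $2$. Mark all edges, and let all $k^2$ forward paths of length two be lines. Properties (a)–(c) are immediate. Since $S_0$ is a tree, a walk between the ends of a line contains that line, so $S_0$ is stable.

**Inductive step.** Let $F$ be a path with $q$ edges, with one vertex in each layer, and let $S_{i+1}=F\circ S_i$. Its lines are the lifts $F[x,P]$, for all $x\in\Lambda$ and all lines $P$ of $S_i$. Its marked edges are the copies of marked edges. The depth and the number of marked edges per line are as claimed, and Lemma 3.3 gives stability.

By the bijection (3), each track of each block is used by exactly one line. Hence a copy of an edge of $S_i$ lies on as many lines as the original edge. A link attached to a copy of a vertex $a$ lies on as many lines as $a$ does. A hub in the first or last layer lies on one lift of each line of $S_i$. This proves (a) and (b).

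For (c), consider distinct lines $F[x,P]$ and $F[x',P']$. If $P=P'$, then $x\ne x'$, and by (3) they share no block. If $P\ne P'$, then $P$ and $P'$ have different pairs of endpoints. So the first or third coordinate of $\tau(P)-\tau(P')$ is a nonzero integer of absolute value less than $p$. If the two lifts shared the blocks leaving two different layers $r$ and $r'$ of $F$, then (3) would give
$$(r-r')\big(\tau(P)-\tau(P')\big)\equiv0\pmod M.$$
This is impossible, since $0<|r-r'|<q$ and $M=qp^2$. The lifts therefore share at most one block. In that block they follow distinct lines of $S_i$, so (c) follows by induction.

**Size bound.** The first and last layers of $S_i$ have a common size $p_i$, where $p_0=k$ and $p_{i+1}=(qp_i^2)^4\le p_i^{12}$. There are at most $p_i^2$ lines, and they cover all vertices and edges. Hence $S_h$ has size $k^{O_h(1)}$ and can be built within that time. ∎

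## 4 A Subfamily of Lines with Large Discrepancy

Let $S$ be the system of Theorem 3.2, and let $N\ge k$ be its number of lines. By (b) and (d), it has exactly $N$ marked edges. Let $A$ be the $N\times N$ incidence matrix whose rows are the marked edges and whose columns are the lines. A vector indexed by a subset of the lines is extended by zeros.

An imbalance that is concentrated on a few edges could be repaired by a few detours. We therefore need a discrepancy bound in the $\ell_1$ norm.

**Proposition 4.1.** *For every $\gamma\in(0,1]$ there is $\kappa>0$ such that the following holds for all sufficiently large $k$. One can sample in polynomial time a set $J$ of lines such that, with probability at least $1/2$, the set $J$ is nonempty and*
$$\|Ay\|_1\ge\kappa\sqrt k\,N$$
*for every $y\in\mathbb Z^J$ with at least $\gamma|J|$ nonzero entries.*

We first obtain a bound in the $\ell_2$ norm, and then convert it by random sampling.

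**Finding well-conditioned columns.** By (b)–(d), every row of $A^{\mathsf T}A$ has $k$ on the diagonal, $k(k-1)$ ones off the diagonal, and zeros elsewhere. Its eigenvalues $\lambda_1,\dots,\lambda_N\ge0$ thus satisfy
$$\sum_i\lambda_i=Nk,\qquad \sum_i\lambda_i^2\le2Nk^2.$$
Let $B=k(AA^{\mathsf T}+k\,\mathrm{Id})^{-1}A$. Its singular values are $k\sqrt{\lambda_i}/(\lambda_i+k)$, so $\|B\|^2\le k/4$.

Under the probability weights $\lambda_i/(Nk)$, the mean of $\lambda_i$ is at most $2k$. The function $\lambda\mapsto(\lambda+k)^{-2}$ is convex and decreasing, so Jensen's inequality gives
$$\|B\|_F^2=\sum_i\frac{k^2\lambda_i}{(\lambda_i+k)^2}\ge Nk\cdot\frac{k^2}{(3k)^2}=\frac{Nk}{9}.$$
Moreover, $\|Ay\|_2\ge\|By\|_2$ for all $y$, because $k(AA^{\mathsf T}+k\,\mathrm{Id})^{-1}$ has norm at most one. Proposition 2.1 now gives a set $I$ of at least $\lfloor N/9\rfloor\ge N/10$ lines such that

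$$\|Ay\|_2^2\ge\frac{k}{36}\,\|y\|_2^2\qquad\text{for all }y\in\mathbb R^I. \tag{4}$$

**Clustering the bad vectors.** Choose $\theta\in(0,1)$, depending only on $\gamma$, so small that
$$144\theta^2\le\gamma/120\qquad\text{and}\qquad(4\mathrm e/\theta)^\theta\le \mathrm e^{\gamma/480}.$$
Set $\kappa=\theta^2$. Call $y\in\mathbb Z^I$ *bad* if it has at least $\gamma N/30$ nonzero entries and $\|Ay\|_1<\kappa\sqrt k\,N$.

The *signature* of a bad vector $y$ is obtained by rounding each entry of $Ay/(\theta\sqrt k)$ toward zero. It is an integer vector of $\ell_1$ norm at most $R=\lfloor\theta N\rfloor$. The number of signatures is therefore at most

$$2^R\binom{N+R}{R}\le(4\mathrm e/\theta)^{\theta N}\le \mathrm e^{\gamma N/480}. \tag{5}$$

If bad vectors $y$ and $y'$ have the same signature, then every entry of $A(y-y')$ has absolute value at most $2\theta\sqrt k$. By (4),
$$\|y-y'\|_2^2\le144\theta^2N\le\gamma N/120.$$
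Both vectors are integral, so they differ in at most $\gamma N/120$ coordinates.

**Sampling.** Put each line of $I$ into $J$ independently with probability $1/2$. By Hoeffding's inequality, $|J|\ge N/30$ except with probability at most $\mathrm e^{-N/180}$.

Fix a signature that occurs, choose one bad vector with that signature, and let $T$ be its support. Then $|T|\ge\gamma N/30$. If any bad vector with this signature is supported on $J$, then
$$|T\setminus J|\le\gamma N/120\le|T|/4.$$
By Hoeffding's inequality, this has probability at most $\mathrm e^{-|T|/8}\le \mathrm e^{-\gamma N/240}$. By (5) and a union bound, $J$ supports a bad vector with probability at most $\mathrm e^{-\gamma N/480}$.

For large $k$, with probability at least $1/2$ we therefore have $|J|\ge N/30$ and no bad vector is supported on $J$. In that case, a vector $y\in\mathbb Z^J$ with at least $\gamma|J|\ge\gamma N/30$ nonzero entries must satisfy $\|Ay\|_1\ge\kappa\sqrt k\,N$. This proves Proposition 4.1. ∎

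## 5 Gap Amplification and the Integrality Gap

Both main theorems start from an instance of constant depth in which only forward paths are considered.

**Definition 5.1** (Template)**.** A *template* consists of

- a nonempty layered multigraph $\Gamma$ of depth at most $4$, without isolated vertices;
- a *target* $u(e)\in\{0,\frac12,1,\frac32,2\}$ for every edge $e$;
- a list of pairs $(s,t)$, each joined by a forward path.

We require that the distances of the pairs sum to $\sum_e u(e)$.

A *forward routing* of the template is a routing that uses only forward paths. It is *exact* if every edge $e$ has load $u(e)$. The template is *$\gamma$-far* if, in every integral forward routing, at least $\gamma|E(\Gamma)|$ edges have load different from their target.

**Theorem 5.2.** *For every $\varepsilon\in(0,1/2)$ and $\gamma\in(0,1]$ there are constants $C$ and $c_0$ with the following property. Given a template and an integer $c\ge c_0$, a randomized algorithm constructs an undirected instance $(G,\mathcal M)$ of size at most $c^C|E(\Gamma)|$, in time polynomial in this bound, such that:*

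1. *If the template has an exact integral (respectively, half-integral) forward routing, then $(G,\mathcal M)$ always has an integral (respectively, half-integral) routing of congestion at most $c$.*
2. *If the template is $\gamma$-far, then with probability at least $1/2$ we have $\mathrm{OPT}>c+c^{1/2-\varepsilon}$.*

**Construction.** Fix an integer $h>1/\varepsilon$. Let $q$ be the largest integer with $k=2q^h\le c$. Then $k\ge c/2^h$, and $q\ge4$ when $c$ is large. Take the system $S$ of Theorem 3.2, which has depth $L=3^hk$ and is $\sigma$-stable for $\sigma=3q$. Sample $J$ by Proposition 4.1 with parameter $\gamma/2$, and let $\kappa$ be the resulting constant.

Let $G_0=\Gamma\circ S$, and let $Q=|E(\Gamma)|\,|\Lambda|$ be its number of blocks. For each template pair $(s,t)$ in layers $i<j$, each $x\in\Lambda$, and each $P\in J$, create the *lifted pair*
$$\big((s,x+i\tau(P)),\ (t,x+j\tau(P))\big).$$
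Its *canonical paths* are the lifts $F[x,P]$ of the forward $s$–$t$ paths $F$ of $\Gamma$.

For an edge $f$ of $G_0$ that lies in a block of $e$, put
$$w(f)=u(e)\cdot\big|\{P\in J:\text{the track of }P\text{ in this block contains }f\}\big|.$$
These are the intended loads. We make them uniform as follows.

- Obtain $G$ from $G_0$ by replacing each edge $f$ with $m(f)=\lfloor w(f)/c\rfloor+1$ parallel edges.
- Add $\lfloor c\,m(f)-w(f)\rfloor$ *filler pairs* between the endpoints of $f$, with the earlier endpoint listed first. The canonical path of such a pair is $f$ itself.

Let $\bar w(f)$ be $w(f)$ plus the number of filler pairs of $f$. Since $2w(f)$ is an integer,

$$c\,m(f)-\tfrac12\le\bar w(f)\le c\,m(f). \tag{6}$$

The lifted pairs have total distance $3L\,|\Lambda|\,|J|\sum_eu(e)$, by the definition of a template. This equals $\sum_fw(f)$. Hence, for any choice of one canonical path per pair, the resulting loads $\mu$ on $G_0$ satisfy

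$$\sum_f\mu(f)=\sum_f\bar w(f). \tag{7}$$

**Size bound.** By property (a), the system $S$ has at most $NL/k$ edges, and its first and last layers have at most $N/k$ vertices each. A block thus has at most $3NL/k=3^{h+1}N$ edges. The sum of $w(f)/c$ over a block is at most $2\cdot3LN/k=2\cdot3^{h+1}N$. Therefore

$$|E(G)|\le3^{h+2}QN. \tag{8}$$

The graph $G$ has no isolated vertices, and by (6) and (7) there are at most $c\,|E(G)|$ pairs. Since $N$ and $|\Lambda|$ are $k^{O_h(1)}$, the bounds on size and running time follow.

**From an exact routing to congestion $c$.** Lift the exact routing once for each $(x,P)\in\Lambda\times J$. By the bijection (3), the track of every $P\in J$ in every block of $e$ receives weight $u(e)$. So each edge $f$ receives load $w(f)$.

Routing the filler pairs on their own edges raises this load to $\bar w(f)\le c\,m(f)$. We distribute it among the $m(f)$ parallel edges, in units or half-units as appropriate, with at most $c$ on each. This proves part 1, for every outcome of $J$.

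**From low congestion to balanced canonical paths.** Consider an integral routing of congestion at most $c+D$, where $D\ge0$. View its paths in $G_0$, and let $\rho(f)$ be the load of $f$. By (6), $\rho(f)\le\bar w(f)+(D+1)m(f)$, and so

$$\sum_f\big(\rho(f)-\bar w(f)\big)_+\le(D+1)|E(G)|. \tag{9}$$

Let $\beta$ be the total number of backward steps on all paths. By (2) and (7), we have $\sum_f\rho(f)=\sum_f\bar w(f)+2\beta$. With (9), this gives
$$2\beta\le(D+1)|E(G)|.$$

For each path $W$ of the routing, choose a canonical path for the same pair of which $W$ misses at most $\sigma\cdot\mathrm{back}(W)$ edges. For a lifted pair this is possible by Lemma 3.3, since $\sigma\ge12$. For a filler pair it is possible because $G_0$ is simple, so a path that avoids the pair's edge has a backward step.

Let $\mu$ be the load vector of the chosen canonical paths. Then $\sum_f(\mu(f)-\rho(f))_+\le\sigma\beta$, and hence
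$$\sum_f\big(\mu(f)-\bar w(f)\big)_+\le(1+\sigma/2)(D+1)|E(G)|.$$
By (7), the positive and negative parts of $\mu-\bar w$ have equal sums. Thus

$$\sum_f|\mu(f)-\bar w(f)|\le(\sigma+2)(D+1)|E(G)|. \tag{10}$$

**Canonical paths are unbalanced.** Suppose that the template is $\gamma$-far and that $J$ has the property in Proposition 4.1. For fixed $(x,P)\in\Lambda\times J$, the chosen canonical paths are the lifts of an integral forward routing of the template. Let $\ell_{x,P}(e)$ be the load of that routing on $e$.

To each block we associate a vector $y\in\mathbb Z^J$. If the block belongs to $e$, we set
$$y_P=2\big(\ell_{x,P}(e)-u(e)\big),$$
where $x$ is the unique element that (3) maps to this block for the line $P$. The filler pairs contribute equally to $\mu$ and $\bar w$. Hence the restriction of $\mu-\bar w$ to the marked edges of the block is $Ay/2$.

Since the template is $\gamma$-far, at least a $\gamma$ fraction of the triples $(e,x,P)$ have $\ell_{x,P}(e)\ne u(e)$. The $Q$ vectors therefore have at least $\gamma Q|J|$ nonzero entries in total. By averaging, at least $\gamma Q/2$ of them have at least $\gamma|J|/2$ nonzero entries each. Proposition 4.1 yields

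$$\sum_f|\mu(f)-\bar w(f)|\ge\frac{\gamma\kappa}{4}\sqrt k\,QN. \tag{11}$$

Combining (8), (10), and (11), we obtain
$$D+1\ \ge\ \frac{\gamma\kappa\sqrt k}{4\cdot3^{h+2}(3q+2)}\ =\ \Omega_{h,\gamma}\big(c^{1/2-1/h}\big).$$
Since $1/h<\varepsilon$, this fails for $D=c^{1/2-\varepsilon}$ once $c$ is large. This proves part 2 and completes the proof of Theorem 5.2. ∎

*Proof of Theorem 1.1.* Take the template with two vertices, one pair joining them, and two parallel edges of target $1/2$. It has an exact half-integral forward routing, and it is $1$-far. By Theorem 5.2, some outcome of the construction has both required properties. Its size is at most $2c^C\le c^{C+1}$. ∎

## 6 Hardness of Additive Approximation

To prove Theorem 1.2, we reduce from bounded 3-Dimensional Matching. An instance consists of disjoint sets $X,Y,Z$ of size $\ell$ and a set of triples in $X\times Y\times Z$, with every element in at most three triples. A *matching* is a set of pairwise disjoint triples.

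**Theorem 6.1** (Petrank [15])**.** *There is a constant $\gamma_0>0$ for which it is $\mathsf{NP}$-hard to distinguish instances with a matching of size $\ell$ from instances in which every matching has size at most $(1-\gamma_0)\ell$.*

We may assume that every element lies in some triple, as otherwise there is no matching of size $\ell$.

**Lemma 6.2.** *From such an instance one can construct in polynomial time a template with the following properties. In the first case of Theorem 6.1, it has an exact integral forward routing. In the second case, it is $(\gamma_0/252)$-far.*

**Construction.** We first build a tripartite graph $H$, using the gadget for Partition into Triangles from [13]. Start with the elements, colored according to the set $X$, $Y$, or $Z$ that contains them. For each triple $T$ and each element $v\in T$, add three vertices $v_T,v_T',v_T''$. Give $v_T$ the color of $v$, and give $v_T'$ and $v_T''$ the two other colors. Add the edges of

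- the *outer* triangle $\{v,v_T',v_T''\}$, for each $v\in T$;
- the *inner* triangle $\{v_T,v_T',v_T''\}$, for each $v\in T$;
- the *central* triangle $\{v_T:v\in T\}$.

The graph $H$ has no other triangles. Each vertex has between one and three neighbors of each other color. There are at most $3\ell$ triples, so the color classes have a common size $\nu\le10\ell$, and $|E(H)|\le54\ell$.

Let $U_0,U_1,U_2$ be the color classes, and let $U_3$ be a copy of $U_0$. Place $U_i$ in layer $i$ of $\Gamma$. Join vertices of consecutive sets $U_i$ and $U_{i+1}$ whenever they are adjacent in $H$, and give these edges target $1$. Let $d^-(v)$ and $d^+(v)$ count these edges from $v$ to the previous and next layers, respectively.

Add vertices $\omega_2,\omega_3,\omega_4$ to layers $2,3,4$. For $i=1,2,3$, join each $v\in U_i$ to $\omega_{i+1}$ by an edge of target $d^-(v)-1\in\{0,1,2\}$. The template has two kinds of pairs:

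- a *main pair* from each vertex of $U_0$ to its copy in $U_3$;
- for $i=0,1,2$ and each $v\in U_i$, exactly $d^+(v)-1$ *auxiliary pairs* $(v,\omega_{i+2})$.

No edge leaves any $\omega_i$ in the forward direction. Hence the forward paths of a main pair correspond to the triangles of $H$ through its vertex, and there is at least one such triangle. An auxiliary pair from $v\in U_i$ can use any neighbor of $v$ in $U_{i+1}$.

The targets sum to $2|E(H)|-3\nu$. The distances of the pairs sum to $3\nu+2(|E(H)|-3\nu)$, which is the same number. So we have a template, and $|E(\Gamma)|=|E(H)|+3\nu\le84\ell$.

**From a perfect matching to an exact routing.** For each triple of the matching, take its three outer triangles and its central triangle. For every other triple, take its three inner triangles. These triangles partition $V(H)$, and we route the main pairs along them.

For $i\le2$, each $v\in U_i$ now has $d^+(v)-1$ unused edges to $U_{i+1}$. Route one of its auxiliary pairs along each of them. Every edge between two sets $U_i$ then has load one. Each edge $v\omega_{i+1}$ has load $d^-(v)-1$, since exactly one of the paths entering $v$ is a main path. The routing is exact.

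**From a nearly exact routing to a large matching.** Consider an integral forward routing in which $r$ edges miss their targets. Call $v\in U_i$, for $i\in\{1,2\}$, *good* if the edge $v\omega_{i+1}$ and all edges from $U_{i-1}$ to $v$ meet their targets. These edge sets are disjoint for different $v$, so at most $r$ vertices of $U_1\cup U_2$ are not good.

Exactly $d^-(v)$ paths enter a good vertex $v$. The auxiliary ones among them are precisely those that continue to $\omega_{i+1}$, and there are $d^-(v)-1$ of these. Thus $v$ lies on exactly one main path. It follows that at least $\nu-r$ main paths have both internal vertices good. They give vertex-disjoint triangles of $H$ that leave at most $3r$ vertices uncovered.

Call a triple *full* if these triangles cover all nine of its added vertices. Suppose that a full triple $T$ has one of its outer triangles chosen, say the one at $v$. Then $v_T$ must be covered by the central triangle. This excludes the inner triangles of $T$ and forces its other two outer triangles to be chosen. The full triples with a chosen outer triangle therefore form a matching.

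An element missed by this matching is either uncovered or belongs to a triple that is not full. Each uncovered vertex accounts for at most three such elements, so at most $9r$ elements are missed. The matching thus has size at least $\ell-3r$. In the second case of Theorem 6.1, this gives
$$r\ge\gamma_0\ell/3\ge(\gamma_0/252)\,|E(\Gamma)|.$$
This proves Lemma 6.2. ∎

*Proof of Theorem 1.2.* Take $C$ and $c_0$ from Theorem 5.2 with $\gamma=\gamma_0/252$, and put $\delta=1/(2C)$. Given a sufficiently large matching instance, build the template of Lemma 6.2 and set $n=|E(\Gamma)|^2$. Apply Theorem 5.2 with $c=c(n)$. The resulting instance has size at most $c^C|E(\Gamma)|\le n$, and we pad it to size $n$ with isolated vertices.

In the first case of Theorem 6.1, we always have $\mathrm{OPT}\le c$. In the second case, $\mathrm{OPT}>c+c^{1/2-\varepsilon}$ with probability at least $1/2$. A polynomial-time algorithm that distinguishes these outcomes would give $\mathsf{NP}\subseteq\mathsf{coRP}$, and hence $\mathsf{NP}=\mathsf{ZPP}$. ∎
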